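\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{\bf The Gumbel law for the largest subcritical cluster of a smooth Gaussian field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\footnotesize
{\bf Abstract:} We study the largest component of an excursion set of a smooth Gaussian field in a big box. For a class of fields that includes the Bargmann--Fock field, in every dimension and at every fixed subcritical level, we prove that its volume has Gumbel fluctuations of order one. The same holds for the largest cluster mass. The main step is a ratio limit theorem for the cluster size distribution, which we obtain by dilating the field.
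\end{quote}

\section{Introduction and main results}

Friston, Worsley, Frackowiak, Mazziotta and Evans \cite{Fri} proposed to detect a signal in a noisy brain image from the volume of the largest connected region in which the image exceeds a given level. Their model for the noise is white noise smoothed with a Gaussian kernel. They approximate the null distribution of the largest volume using asymptotics in which the level tends to infinity. The test is very widely used, and it is known to be unreliable at moderate levels \cite{ENK}. To our knowledge, no limit law has been proved at any fixed level.

Here we find the limit law at every fixed level above the percolation threshold. After centering, and without rescaling, the largest volume converges to a Gumbel variable. We prove this for a class of smoothing kernels, and for a family of notions of size that also contains the cluster mass of \cite{Bul}.

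A Gumbel law requires that clusters of size at least $v+s$ are rarer than clusters of size at least $v$ by a factor that converges as $v\to\infty$. On the lattice, this is proved by exchanging local patterns, which relies on finite energy. A real-analytic field cannot be modified locally at all. We use instead that changing the required size is the same as dilating the covariance, and that the logarithm of the probability of a local event is almost convex in the dilation parameter.

\subsection{The model}

Let $d\ge2$ and let $W$ be white noise on $\R^d$. We consider stationary Gaussian fields $f=q*W$. The main example is the {\em Bargmann--Fock field}, for which
\[
q(x)=(2/\pi)^{d/4}e^{-|x|^2},\qquad \E[f(0)f(x)]=e^{-|x|^2/2}.
\]
Fix a level $u\in\R$. A {\em cluster} is a connected component of $\{f>u\}$. The critical level $u_c$ is the supremum of the levels at which an unbounded cluster exists with positive probability. For the Bargmann--Fock field, $u_c=0$ when $d=2$ \cite{RV}, and $0<u_c<\infty$ when $d\ge3$ \cite{DRRV}.

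The {\em left endpoint} of a bounded cluster is the lexicographic minimum of its closure. We write $\rho(v)$ for the expected number of clusters of volume at least $v$ with left endpoint in $[0,1)^d$. We write $\cM_R$ for the largest volume of a component of $\{f>u\}\cap[0,R]^d$, and we set
\begin{equation}\label{vR}
v_R=\inf\{v>0: R^d\rho(v)\le1\},\qquad \gamma=\frac1{3d+4}.
\end{equation}

\subsection{Main results for the Bargmann--Fock field}

Our first theorem describes the tail of the cluster size distribution.

\begin{theorem}\label{thm-tail}
Let $f$ be the Bargmann--Fock field and let $u>u_c$. There exists $\zeta=\zeta(u,d)\in(0,\infty)$ such that $\log\rho(v)=-\zeta v+O(v^{1-\gamma})$ as $v\to\infty$, and for every $s\in\R$,
\[
\lim_{v\to\infty}\frac{\rho(v+s)}{\rho(v)}=e^{-\zeta s}.
\]
\end{theorem}

The second gives the size of the largest cluster and its fluctuations.

\begin{theorem}\label{thm-max}
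In the same setting, $v_R=\frac d\zeta\log R+O((\log R)^{1-\gamma})$, and for every $x\in\R$,
\[
\lim_{R\to\infty}\PP(\cM_R\le v_R+x)=\exp(-e^{-\zeta x}).
\]
\end{theorem}

Both are special cases of the results in Section 3. There we also obtain the limit law of the $k$-th largest cluster, and show that it does not matter whether clusters are cut off at the boundary of the box.

\subsection{Discussion of the results}

\subsubsection{High levels}
As $u\to\infty$, a typical cluster is a small ellipsoid around a local maximum, and the power $2/d$ of its rescaled volume is asymptotically exponential. This goes back to Nosko \cite{Nos}; see \cite{Adl}, and \cite{NS} for a recent non-stationary version. The approximation in \cite{Fri} accordingly uses a tail $\exp(-\beta v^{2/d})$. At a fixed level, that tail would put $\cM_R$ at order $(\log R)^{d/2}$. For $d\ge3$ this is not the order given by Theorem \ref{thm-max}.

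\subsubsection{Lattice models and pattern theorems}
The closest earlier results concern lattice fields. Van der Hofstad and Redig \cite{HR} derived a discrete Gumbel law for the largest cluster of finite energy models from an assumed ratio limit. We use their device of counting clusters by left endpoints and excluding pairs of large clusters. For subcritical percolation, the ratio limit comes from the pattern theorem of Madras \cite{Mad}, and van der Hofstad and Kager \cite{HK} extended this approach to Markov random fields. These proofs follow Kesten \cite{Kes}, who combined an approximate convexity inequality with the existence of a growth rate. Our proof has the same two parts, but the convexity has a different origin.

\subsubsection{Percolation of smooth fields}
Sharpness of the phase transition was proved by Muirhead and Vanneuville \cite{MV} in the plane and by Severo \cite{Sev} in all dimensions. From these papers we also take the method of truncating the kernel and absorbing the error in a Cameron--Martin shift of the level. Sharpness controls the diameter of clusters on the exponential scale. A limit law needs relative accuracy $1+o(1)$ for exponentially small probabilities, and this is what we add.

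\subsubsection{What is not covered}
We prove nothing for $u\le u_c$ or for slowly decaying correlations. Definition \ref{def-dil} below excludes kernels whose Fourier transform changes sign. As on the lattice, $\zeta$ is not explicit, and we do not identify the second term of $v_R$.

\subsubsection{Organization}
Section 2 explains the idea informally. Section 3 states the conditions, the results that we quote, and the general theorems. Section 4 contains the proofs.

\section{Dilations and rare clusters: heuristics}

The dilated field $x\mapsto f(e^\eps x)$ has
\[
Z(\eps)=e^{d\eps}\rho(ve^{d\eps})
\]
clusters of volume at least $v$ per unit volume. The ratio limit is therefore a statement about the derivative of $\log Z$ near $\eps=0$.

Suppose that the law of the dilated field had a density depending smoothly on $\eps$. A cluster of volume $v$ can be recognized from the field in a region of volume $O(v)$, on which the second derivative of the log-density should be $O(v)$. This would give $(\log Z)''\ge -Cv$. Under such a one-sided bound, the asymptotics $\log Z(\eps)\approx-\zeta ve^{d\eps}$ may be differentiated, and the ratio limit follows.

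For the Bargmann--Fock field, however, the laws for different $\eps$ are mutually singular on every open set. We therefore observe the field on a very fine grid and add a very small independent noise. A density then exists, at the price of replacing $Cv$ by $v^{1+o(1)}$. To pay this price we need a power saving in the exponential asymptotics. The proof thus has three ingredients:
\begin{enumerate}
\item existence of the rate $\zeta$, with error $O(v^{1-\gamma})$;
\item a proof that grid and noise change the density of large clusters only by a factor $1+o(1)$;
\item the lower bound on $(\log Z)''$ for the discretized field.
\end{enumerate}

\section{General results}

\subsection{The conditions}

From now on, distances in space are measured in the supremum norm. For $z\in\Z^d$, the {\em cell} $z$ is the cube $z+[0,1]^d$. We impose conditions on the kernel, on the level, and on the notion of size.

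\begin{definition}[Regular kernel]\label{def-dil}
The kernel $q$ is regular if it is a non-negative, non-zero Schwartz function and the spectral density $S=(2\pi)^{-d}|\hat q|^2$ satisfies, for some $C<\infty$,
\begin{equation}\label{dil}
|(k\cdot\nabla)^jS(k)|\le C(1+|k|)^CS(k),\qquad k\in\R^d,\ j=1,2.
\end{equation}
\end{definition}

Gaussian kernels are regular, and so are their finite positive linear combinations.

\begin{definition}[Subcritical level]\label{def-sub}
The level $u$ is subcritical if, for some $u'<u$, the probability that $\{f>u'\}$ connects the cell $0$ to distance $R$ is $o(R^{-d})$.
\end{definition}

\begin{definition}[Size]
A weight is a non-decreasing function $\varphi:\R\to[0,\infty)$ that is positive on $(u,\infty)$ and satisfies $\varphi(t)\le C(1+|t|)$. For a continuous function $g$, the $g$-size of a set $U$ is $\int_U\varphi(g(x))\,dx$. The size of $U$ is its $f$-size.
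\end{definition}

The weight $\varphi=1$ gives the volume, and $\varphi(t)=(t-u)^+$ gives the cluster mass. In the rest of the paper, $\rho$, $\cM_R$ and $v_R$ are defined with size in place of volume.

\subsection{Sharpness and correlation inequalities}

Fix a smooth $\chi:\R^d\to[0,1]$ that equals $1$ near the origin and is supported in $(-\frac12,\frac12)^d$. For $r\ge1$, put $q_r=q\,\chi(\cdot/r)$ and $f_r=q_r*W$, and put $f_\infty=f$. The restrictions of $f_r$ to sets at mutual distance at least $r$ are independent. We quote three results.

\medskip\noindent
{\bf Sharpness} \cite{Sev}. Let $q$ be a non-negative, non-zero Schwartz function that is invariant under permutations and sign changes of the coordinates. For $u>u_c$, the probability that $\{f>u\}$ connects the cell $0$ to distance $R$ decays exponentially in $R$. In particular, every $u>u_c$ is subcritical.

\medskip\noindent
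{\bf The FKG inequality} \cite{Pit}. Increasing events of a continuous Gaussian field with non-negative covariance are positively correlated. This applies to $f$ and to $f_r$.

\medskip\noindent
{\bf The BKR inequality} \cite{Rei,AGH}. Let $A_1,\dots,A_k$ be Borel events defined by finitely many independent random elements of Polish spaces. The probability that they occur disjointly, that is, are forced by the values of pairwise disjoint sets of these elements, is at most $\prod_i\PP(A_i)$.

\medskip
We apply the last inequality to the contributions to $f_r$ of the white noise in the individual cells. Events forced by the values of $f_r$ on sets at mutual distance at least $2r$ then occur disjointly.

\subsection{Main results}

In both theorems, $q$ is regular, $u$ is subcritical and $\varphi$ is a weight.

\begin{theorem}[Ratio limit]\label{gen-tail}
There exist $\zeta\in(0,\infty)$ and $C<\infty$ such that, for large $v$,
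\begin{equation}\label{rate}
e^{-\zeta v-Cv^{1-\gamma}}\le\rho(v)\le v^Ce^{-\zeta v}.
\end{equation}
Moreover, $\rho(v+s)/\rho(v)\to e^{-\zeta s}$ as $v\to\infty$, for every $s\in\R$.
\end{theorem}

\begin{theorem}[Gumbel law]\label{gen-max}
We have $v_R=\frac d\zeta\log R+O((\log R)^{1-\gamma})$. For every $x\in\R$, the number of components of $\{f>u\}\cap[0,R]^d$ of size at least $v_R+x$ converges in law to a Poisson variable with mean $e^{-\zeta x}$. In particular,
\[
\lim_{R\to\infty}\PP(\cM_R\le v_R+x)=\exp(-e^{-\zeta x}).
\]
With probability tending to one, these components are exactly the clusters of size at least $v_R+x$ that meet $[0,R]^d$.
\end{theorem}

By sharpness, these two theorems contain Theorems \ref{thm-tail} and \ref{thm-max}.

\section{Proofs}

Constants $c,C\in(0,\infty)$ may depend on $d,q,u,\varphi$ and may change from line to line. Two cells are {\em adjacent} if they intersect. An {\em animal} is a finite connected set of cells containing the cell $0$. There are at most $e^{Cm}$ animals with at most $m$ cells. The {\em hull} of a set is the family of cells that meet it. We identify a family of cells with its union when convenient.

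For a cube $Q$, let $M(g;Q)$ be the largest $g$-size of a connected subset of $\{g>u\}\cap Q$. This is increasing in $g$. For integers $L\ge1$, define
\begin{align*}
\pi_L(w)&=\PP\big(M(f;[0,L]^d)\ge w\big),\\
T(v)&=\PP(\text{a cluster of size at least $v$ meets the cell $0$}).
\end{align*}

\subsection{Preparations}

\begin{lemma}[Gaussian estimates]\label{gauss}
{\rm(i)} Let $Y$ be a centered Gaussian vector in a Hilbert space, whose covariance has trace at most $\tau$ and norm at most $\kappa$. Then $\PP(\|Y\|^2\ge2\tau+4\kappa t)\le e^{-t}$ for $t\ge0$.

{\rm(ii)} For a Schwartz function $p$, let $\|p\|_*=\sum_{|\alpha|\le d}(\|\partial^\alpha p\|_1+\|\partial^\alpha p\|_2)$. For every finite set $\Gamma$ of cells and $t\ge0$,
\[
\PP\Big(\sum_{z\in\Gamma}\ \sup_{\text{\rm cell }z}(p*W)^2> C\|p\|_*^2(|\Gamma|+t)\Big)\le e^{-t}.
\]
\end{lemma}

\begin{proof}
(i) If $\lambda_i$ are the eigenvalues of the covariance, then
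$\E e^{\|Y\|^2/4\kappa}=\prod_i(1-\lambda_i/2\kappa)^{-1/2}\le e^{\tau/2\kappa}$. Apply Markov's inequality.

(ii) By Sobolev's inequality, the sum is at most $C\sum_{|\alpha|\le d}\|\partial^\alpha p*W\|^2_{L^2(\Gamma)}$. Part (i) applies with $\tau=\|p\|_*^2|\Gamma|$ and, by Young's inequality, with $\kappa=\|p\|_*^2$.
\end{proof}

We use (ii) for $q$, $q_r$ and $\partial_iq$, whose norms are bounded, and for $q-q_r$, whose norm decays faster than every power of $r$.

\begin{lemma}[Exponential tails]\label{hull}
The probability that some cluster meeting the cell $0$ has a hull of at least $m$ cells is at most $Ce^{-cm}$. Moreover, $T(v)\le Ce^{-cv}$.
\end{lemma}

\begin{proof}
Write the level $u'$ of Definition \ref{def-sub} as $u-2\delta$. For a large integer $r$, consider the blocks $rz+[0,r]^d$, $z\in\Z^d$. A block is {\em crossed} if $\{f_r>u-\delta\}$ connects it to the boundary of its $r$-neighborhood. It is {\em rough} if $|f-f_r|>\delta$ somewhere in that neighborhood. By Lemma \ref{gauss} and subcriticality, both events have probability $o(1)$ as $r\to\infty$.

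For large $m$, every block met by a cluster as in the statement is crossed or rough. So there is a connected family of $k=\lceil m/(r+2)^d\rceil$ such blocks containing $[0,r]^d$. There are at most $e^{Ck}$ connected families of this kind, with $C$ independent of $r$. Fix one of them. The crossing events have a dependence range of boundedly many blocks, so the probability that half of its blocks are crossed is at most $2^k\PP(\text{crossed})^{ck}$. If half are rough, then the sum of $\sup(f-f_r)^2$ over a fixed set of at most $(3r)^dk$ cells is at least $c\delta^2k$. By Lemma \ref{gauss}, this has probability at most $e^{-rk}$ for large $r$. Fixing $r$ large gives the first claim.

By Cauchy--Schwarz, the size of any subset of a family $\Gamma$ of cells is at most
\begin{equation}\label{CS}
C|\Gamma|+C\Big(|\Gamma|\sum_{z\in\Gamma}\sup_{\text{cell }z}f^2\Big)^{1/2}.
\end{equation}
By Lemma \ref{gauss} and a union bound, with probability at least $1-e^{-m}$ this is at most $Cm$ for all animals with at most $m$ cells. Taking $m$ to be a small multiple of $v$ gives the second claim.
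\end{proof}

We fix a level $u_0\in(u',u)$. It is subcritical too, so the hull estimate also holds for the components of $\{f>u_0\}$.

\begin{lemma}[Stability of increasing events]\label{stab}
Fix $b>0$. As $n\to\infty$,
\[
\PP(f_r+\delta\in A)=(1+o(1))\PP(f\in A)+O(e^{-n}),
\]
uniformly over $r\in[n^b,\infty]$, $|\delta|\le n^{-d-2}$, and increasing events $A$ that depend only on a cube of side at most $n$.
\end{lemma}

\begin{proof}
Put $\delta_0=2n^{-d-2}$. By Lemma \ref{gauss}, $f-\delta_0\le f_r+\delta\le f+\delta_0$ on the cube, except with probability $e^{-n}$. A suitable multiple $\psi$ of the indicator of a slightly larger cube satisfies $q*\psi\ge\delta_0$ on the cube, and $\theta:=\|\psi\|_2\le Cn^{-2}$. The law of $W+\psi$ has density $e^{\theta G-\theta^2/2}$ with respect to that of $W$, where $G$ is standard Gaussian. Splitting according to whether $G\le n+\theta$ gives
\[
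\PP(f+\delta_0\in A)\le e^{\theta n+\theta^2}\PP(f\in A)+e^{-n^2/2}.
\]
The same inequality holds with $f-\delta_0$ in place of $f$. Since $\theta n\to0$, the claim follows.
\end{proof}

A Cameron--Martin shift also shows that $f>u$ on a whole cell with positive probability. Hence the FKG inequality gives $c_0>0$ such that
\begin{equation}\label{glue}
\PP(g\in A,\ g>u\text{ on }F)\ge c_0^{|F|}\,\PP(g\in A)
\end{equation}
for every increasing event $A$ and finite set $F$ of cells. Here $g=f_r+\delta$ with $\delta\ge0$ and $r$ large or infinite.

\subsection{The exponential rate}

\begin{proposition}[Rate with a power saving]\label{prop-rate}
There exists $\zeta\in(0,\infty)$ such that
\begin{align}
\pi_L(w)&\le CL^{2d}e^{-\zeta w}&&\text{for all $L\ge1$ and $w>0$},\label{up}\\
T(v)&\ge e^{-\zeta v-Cv^{1-\gamma}}&&\text{for all large $v$}.\label{low}
\end{align}
\end{proposition}

\begin{proof}
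{\em Step 1: concatenation.} We adapt the argument of Kunz and Souillard \cite{KS}. For cells $x,y$ in $[0,L]^d$, let $A_{x,y}$ be the increasing event that $\{f>u\}$ contains a connected set of size at least $w$ that meets both cells and has first coordinate in $[x_1,y_1+1]$. For some $x,y$ we have $\PP(A_{x,y})\ge L^{-2d}\pi_L(w)$. Consider the translates of this event by $-x+i(y-x+e_1)$ for $0\le i<k$, and require in addition that $f>u$ on the translates of the two cells. The $k$ sets are then joined to one another and to the cell $0$, and they overlap in null sets. By the FKG inequality,
\begin{equation}\label{chain}
T(kw)\ge\big(c_0^2L^{-2d}\pi_L(w)\big)^k.
\end{equation}
Define $\zeta=\limsup_{v\to\infty}-v^{-1}\log T(v)$. It is finite by (\ref{chain}) and positive by Lemma \ref{hull}. Taking $k=\lceil v/w\rceil$ and $v\to\infty$ in (\ref{chain}) gives (\ref{up}).

\medskip
{\em Step 2: reduction to a finite box.} For a large integer $\ell$, put $r=\lfloor\ell^{1/8}\rfloor$ and $\zeta'=\zeta+\ell^{-1/3}$. We claim that
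\begin{equation}\label{finite}
\pi_{3\ell}(w)>e^{r-\zeta'w}\qquad\text{for some }0<w\le\ell^{d+1}.
\end{equation}
Given this, (\ref{chain}) yields $T(v)\ge e^{-\zeta'(v+\ell^{d+1})}$, and $\ell=\lceil v^{3\gamma}\rceil$ gives (\ref{low}).

Suppose that (\ref{finite}) fails. Put $n=\ell^{d+2}$, $\delta=n^{-d-2}$ and $g=f_r+\delta$. For every cube $Q$ of side $3\ell$ and all $w\ge0$,
\[
\PP(M(g;Q)\ge w)\le3e^{r-\zeta'w}.
\]
For $w\le\ell^{d+1}$ this follows from Lemma \ref{stab}. For larger $w$, the bound (\ref{CS}) for $g$ and Lemma \ref{gauss} give the stronger estimate $e^{-c\ell w}$.

Let $C_0$ be a large constant depending on $d$. For $z\in\Z^d$ and $j\ge1$, let $B(z,j,w)$ be the event that the cube $z+[-\ell,2\ell]^d$ contains a set $U\subseteq\{g>u\}$ of $g$-size at least $w$ and a family $F$ of at most $C_0jr$ cells such that $U\cup F$ is connected. For each $F$ this is an increasing event. Applying (\ref{glue}) and summing over $F$, we get
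\begin{equation}\label{B}
\PP(B(z,j,w))\le\exp(Cjr\log\ell-\zeta'w).
\end{equation}

\medskip
{\em Step 3: cutting a very large cluster.} Keep $\ell$ fixed and let $V\to\infty$. Let $\cC$ be a cluster of size at least $V$ that meets the cell $0$, and let $\Gamma$ be its hull. Call a cell {\em rough} if $|f-f_r|>\delta$ somewhere on it. By Lemmas \ref{gauss} and \ref{hull} and a union bound over animals, there is a constant $K$, independent of $\ell$, such that outside an event of probability $e^{-(\zeta+1)V}$,
\begin{equation}\label{typ}
|\Gamma|\le KV,\qquad\sum_{z\in\Gamma}\sup_{\text{cell }z}f^2\le KV,\qquad\#\{\text{rough cells in }\Gamma\}\le V/\ell.
\end{equation}
Assume (\ref{typ}). Delete from $\Gamma$ the rough cells, and all cells $z$ such that $z_i-a\in\{0,\dots,2r-1\}$ modulo $\ell$ for some $i$. By averaging, we can choose $a$ so that at most $CVr/\ell$ cells are deleted. A remaining cell is a {\em border cell} if it is adjacent to a deleted cell. The deleted cells and the border cells together number at most $m=\lceil CVr/\ell\rceil$.

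Link two remaining cells $z,z'$ if $\|z-z'\|_\infty\le2r$, and let $G_1,\dots,G_k$ be the connected classes. Each class lies in a cube of side $\ell$, and different classes are at distance at least $2r$. Put $U_i=\cC\cap G_i$. On $U_i$ we have $g\ge f>u$.

By (\ref{CS}) and (\ref{typ}), $\cC$ is not contained in one class when $V$ is large. A path in $\cC$ can leave $G_i$ only through a border cell. Hence $G_i$ contains $j_i\ge1$ border cells, and their union with $U_i$ has at most $j_i$ components. Every cell of $G_i$ meets $U_i$, and $G_i$ is connected by links. So these components can be joined by at most $j_i-1$ paths of $O(r)$ cells each.

By (\ref{CS}) and (\ref{typ}), the part of $\cC$ in deleted cells has size at most $CV\ell^{-7/16}$. We can thus choose cells $z_i\in G_i$ and integers $w_i\ge0$ such that the events $B(z_i,j_i,w_i)$ occur disjointly, with
\[
k\le\sum_ij_i\le m,\qquad V-CV\ell^{-7/16}\le\sum_iw_i\le V.
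\]

\medskip
{\em Step 4: the union bound.} Order the $z_i$ along a depth-first tour of a spanning tree of $\Gamma$, starting at $z_0=0$. Then $\sum_i\|z_i-z_{i-1}\|_\infty\le2KV$. The list $(z_i-z_{i-1},j_i,w_i)_{i\le k}$ consists of at most $(d+2)m$ integers whose absolute values sum to at most $CV$. There are at most $e^{Cm\log\ell}$ such lists. By the BKR inequality and (\ref{B}),
\[
T(V)\le e^{-(\zeta+1)V}+\exp\big(Cmr\log\ell+CV\ell^{-7/16}-\zeta'V\big).
\]
Here $mr\log\ell\le CV\ell^{-3/4}\log\ell$, and the constants do not depend on $\ell$. For large $\ell$ we obtain $T(V)\le2\exp(-(\zeta+\frac12\ell^{-1/3})V)$ for all large $V$. This contradicts the definition of $\zeta$, and so proves (\ref{finite}).
\end{proof}

\subsection{Counting large clusters}

In this section and the next, $v\to\infty$, and all estimates are uniform in $|\eps|\le1$. We put
\begin{equation}\label{scales}
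w=ve^{d\eps},\quad L=\lceil v\rceil^4,\quad \delta=\tfrac12L^{-d-2},\quad h=L^{-d-3},\quad Q=[0,L]^d.
\end{equation}
By Lemma \ref{hull}, $T(w)\le\pi_L(w)+Ce^{-cL}$. Proposition \ref{prop-rate} therefore gives
\begin{equation}\label{pi}
e^{-\zeta w-Cv^{1-\gamma}}\le\pi_L(w)\le v^Ce^{-\zeta w}.
\end{equation}

\begin{lemma}[Pairs of large clusters]\label{pairs}
Let $\cD$ be the event that $\{f+\delta>u\}\cap Q$ contains two connected sets with null intersection, each of $(f+\delta)$-size at least $w$. Then $\PP(\cD)\le e^{-2\zeta w+C\sqrt v}$.
\end{lemma}

\begin{proof}
If the sets are at distance less than $\sqrt v$, they are joined by one of at most $L^{2d}$ fixed paths of at most $C\sqrt v$ cells in $Q$. By (\ref{glue}), this case has probability at most
$L^{2d}e^{C\sqrt v}\,\PP(M(f+\delta;Q)\ge2w)$.

Otherwise put $r=\sqrt v/2$. Except with probability $e^{-L}$, we have $|f-f_r|\le\delta$ on $Q$, and then the event $\{M(f_r+2\delta;Q)\ge w\}$ occurs twice disjointly. The BKR inequality bounds the probability of this by $\PP(M(f_r+2\delta;Q)\ge w)^2$. In both cases, Lemma \ref{stab} and (\ref{up}) finish the proof.
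\end{proof}

We now discretize. Let $\xi_x$, $x\in h\Z^d$, be independent standard Gaussian variables, independent of $f$, and set
\[
X^\eps(x)=f(e^\eps x)+h\xi_x,\qquad x\in h\Z^d.
\]
A {\em grid cluster} is a nearest-neighbor component of $\{X^\eps>u\}$. For an animal $\Gamma$, let $E_\Gamma$ be the set of configurations $X$ in which the origin is the left endpoint of a finite grid cluster $\cK$ such that $h^d\sum_{x\in\cK}\varphi(X(x))\ge v$, and $\Gamma$ is the hull of $\cK$ together with its grid neighbors. The sets $E_\Gamma$ are disjoint and do not depend on $\eps$. Each $E_\Gamma$ involves only the grid points in $\Gamma$. Define
\[
Z(\eps)=h^{-d}\sum_{|\Gamma|\le Kv}\PP(X^\eps\in E_\Gamma),
\]
where the constant $K$ is fixed in the next proof.

\begin{lemma}[The density of large clusters]\label{count}
We have
\[
\pi_L(w)=(1+o(1))L^de^{-d\eps}Z(\eps)=(1+o(1))L^d\rho(w).
\]
\end{lemma}

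\begin{proof}
Call a grid cluster {\em large} if the configuration, translated so that its left endpoint $x_0$ is at the origin, lies in some $E_\Gamma$ with $|\Gamma|\le Kv$. We associate with it the {\em anchor} $e^\eps x_0$ and the connected set
\[
e^\eps\bigcup_{x\in\cK}\big(x+[-h/2,h/2]^d\big).
\]
These sets have null pairwise intersections and diameter $O(v)$. Let $Q^-$ and $Q^+$ be obtained from $Q$ by removing and adding a margin of width $v^2$. The numbers $N^\pm$ of anchors in $Q^\pm$ satisfy
\begin{equation}\label{EN}
\E N^\pm=(1+o(1))L^de^{-d\eps}Z(\eps).
\end{equation}

Let $\cG$ be the event that, within distance $3v^2$ of $Q$, we have $|\nabla f|\le v$, we have $|\xi_x|\le v$ at all points $e^\eps x$, and every component of $\{f>u_0\}$ meeting this region has a hull of at most $K_0v$ cells. By Lemmas \ref{gauss} and \ref{hull}, we can fix $K_0$ so that $\PP(\cG^c)\le e^{-2\zeta w}$. On $\cG$, in this region,
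\[
|X^\eps(x)-f(e^\eps y)|\le Cvh\le\delta\qquad\text{whenever }\|x-y\|_\infty\le h.
\]
This has two consequences on $\cG$.

(a) The set associated with an anchor in $Q^-$ lies in $\{f+\delta>u\}\cap Q$ and has $(f+\delta)$-size at least $w$.

(b) If $M(f-\delta;Q)\ge w$, then $N^+\ge1$. Indeed, let $U$ be a connected set that witnesses this inequality. The corners of the grid cubes meeting $e^{-\eps}U$ belong to one grid cluster $\cK$, and $h^d\sum_{x\in\cK}\varphi(X^\eps(x))\ge e^{-d\eps}w=v$. Following grid paths from these corners, we see that $e^\eps\cK$ stays in one component of $\{f>u_0\}$. Hence $\cK$ is large, with anchor in $Q^+$, provided $K$ is a large enough multiple of $K_0$.

By (a) and (b),
\begin{align*}
\PP(M(f-\delta;Q)\ge w)&\le\E N^++\PP(\cG^c),\\
\E N^-&\le\PP(M(f+\delta;Q)\ge w)+\E[N^-;\cD\cup\cG^c].
\end{align*}
Since $N^-\le v^C$, we have $\E(N^-)^4\le v^C$. By H\"older's inequality and Lemma \ref{pairs}, the last term is at most $e^{-3\zeta w/2+C\sqrt v}$. By (\ref{pi}), both error terms are $o(\pi_L(w))$. Lemma \ref{stab} and (\ref{EN}) now give the first equality.

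For the second equality, let $N^\pm$ count the true clusters of size at least $w$ with left endpoint in $Q^\pm$. Then $\E N^\pm=(1+o(1))L^d\rho(w)$, and (a) and (b) hold on $\cG$. Let $\Delta$ be the largest hull size of a cluster meeting $Q$. Then $wN^-$ is at most the size of the $\Delta$-neighborhood of $Q$. As $\PP(\Delta\ge m)\le CL^de^{-cm}$, we again have $\E(N^-)^4\le v^C$, and the argument above applies.
\end{proof}

\subsection{The ratio limit}

The following proposition is the only place where (\ref{dil}) is used.

\begin{proposition}[Approximate convexity]\label{convex}
For every $\eta>0$ and all large $v$, we have $(\log Z)''(\eps)\ge-v^{1+\eta}$ for $|\eps|\le1$.
\end{proposition}

\begin{proof}
Fix an animal $\Gamma$ with $|\Gamma|\le Kv$. It contains $N\le v^C$ grid points. On these points, $X^\eps$ has covariance matrix $P=\Sigma+h^2I$, where
\[
\Sigma(x,y)=\int e^{ik\cdot(x-y)}S_\eps(k)\,dk,\qquad S_\eps(k)=e^{-d\eps}S(e^{-\eps}k).
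\]
The matrix $P$ is invertible and smooth in $\eps$. Let $\Lambda_\Gamma$ be the logarithm of the corresponding Gaussian density, and let primes denote derivatives in $\eps$. With sums over $|\Gamma|\le Kv$,
\[
h^dZ'=\sum_\Gamma\E[\Lambda'_\Gamma;E_\Gamma],\qquad
h^dZ''=\sum_\Gamma\E[(\Lambda'_\Gamma)^2+\Lambda''_\Gamma;E_\Gamma].
\]
By Cauchy--Schwarz,
\begin{equation}\label{second}
(\log Z)''\ge\frac1{h^dZ}\sum_\Gamma\E[\Lambda''_\Gamma;E_\Gamma].
\end{equation}
Put $Y=P^{-1/2}X^\eps$, which is standard Gaussian, and
\[
A=P^{-1/2}\Sigma'P^{-1/2},\qquad B=P^{-1/2}\Sigma''P^{-1/2},\qquad H=A^2+|B|.
\]
Differentiating $-\frac12\log\det P-\frac12\langle X,P^{-1}X\rangle$ twice at fixed $X$ gives
\begin{equation}\label{Lambda}
\Lambda''_\Gamma=\tfrac12\tr A^2-\tfrac12\tr B+\tfrac12\langle Y,BY\rangle-\langle Y,A^2Y\rangle\ge-\tr H-\langle Y,HY\rangle.
\end{equation}

We next bound $H$. Let $\sigma>0$ be small. Since $S_\eps'=-(d+k\cdot\nabla)S_\eps$, condition (\ref{dil}) gives $|S'_\eps|+|S''_\eps|\le v^{C\sigma}S_\eps$ for $|k|\le v^\sigma$, with $C$ independent of $\sigma$. The integral of $|S'_\eps|+|S''_\eps|$ over $|k|>v^\sigma$ is smaller than every power of $1/v$. Hence, as quadratic forms,
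\[
\pm\Sigma'\le v^{C\sigma}\Sigma+\frac{h^2}NI,\qquad \pm\Sigma''\le v^{C\sigma}\Sigma+\frac{h^2}NI.
\]
Thus $\pm A\le D$ and $\pm B\le D$, where $D=v^{C\sigma}\Sigma P^{-1}+I/N$. Evaluating these inequalities in eigenbases of $A$ and $B$, we find that both matrices have norm at most $\|D\|\le v^{C\sigma}+1$ and trace norm at most $\tr D$.

To estimate $\tr D$, let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $\Sigma$. Divide each cell of $\Gamma$ into $\lceil v^\sigma\rceil^d$ equal cubes. The grid functions that agree on each of these cubes with a polynomial of degree less than $m$ form a space of dimension $J\le C_mv^{1+d\sigma}$. (A grid point on a common face is assigned to one of the cubes.) By Taylor's formula, the expected squared distance from the vector $(f(e^\eps x))_x$ to this space is at most $C_mNv^{-2m\sigma}$. This is at most $h^2$ for a suitable $m=m(\sigma)$. The variational characterization of eigenvalues gives $\sum_{i>J}\lambda_i\le h^2$, and so
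\[
\tr(\Sigma P^{-1})=\sum_i\frac{\lambda_i}{\lambda_i+h^2}\le J+1.
\]
Taking $\sigma$ small, we conclude that $\|H\|\le v^{\eta/2}$ and $\tr H\le v^{1+\eta/2}$, uniformly in $\Gamma$.

Lemma \ref{gauss}(i), applied to $H^{1/2}Y$, now gives
\[
\E\big(\langle Y,HY\rangle-\tfrac12v^{1+\eta}\big)^+\le\exp(-cv^{1+\eta/2}).
\]
There are at most $e^{Cv}$ animals in the sum, and $h^dZ\ge e^{-Cv}$ by Lemma \ref{count} and (\ref{pi}). Inserting (\ref{Lambda}) in (\ref{second}), we obtain
\[
(\log Z)''\ge-v^{1+\eta/2}-\tfrac12v^{1+\eta}-\exp(Cv-cv^{1+\eta/2})\ge-v^{1+\eta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen-tail}]
The bounds (\ref{rate}) follow from Lemma \ref{count} and (\ref{pi}) at $\eps=0$. The same two results show that $\Psi=\log Z$ satisfies
\[
\Psi(\eps)=-\zeta ve^{d\eps}+O(v^{1-\gamma}),\qquad|\eps|\le1.
\]
Put $a=v^{-\gamma/2}$ and $\eta=\gamma/4$. By Proposition \ref{convex} and Taylor's formula, for $|\eps|\le\frac12$,
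\[
\frac{\Psi(\eps)-\Psi(\eps-a)}a-av^{1+\eta}\le\Psi'(\eps)\le\frac{\Psi(\eps+a)-\Psi(\eps)}a+av^{1+\eta}.
\]
Therefore $\Psi'(\eps)=-d\zeta ve^{d\eps}+O(v^{1-\gamma/4})$. Given $s$, choose $\eps$ with $ve^{d\eps}=v+s$. Then $\eps=O(1/v)$, and integration gives $\Psi(\eps)-\Psi(0)=-\zeta s+o(1)$. By Lemma \ref{count},
\[
\frac{\rho(v+s)}{\rho(v)}=(1+o(1))\frac{Z(\eps)}{Z(0)}\longrightarrow e^{-\zeta s}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{gen-max}}

The asymptotics of $v_R$ follow from (\ref{rate}). By (\ref{vR}), $R^d\rho(v_R+s)\le1\le R^d\rho(v_R-s)$ for every fixed $s>0$. The ratio limit then gives $R^d\rho(v_R)\to1$. Fix $x$ and put $v=v_R+x$. Then
\begin{equation}\label{mean}
R^d\rho(v)\to e^{-\zeta x},\qquad R^d=e^{\zeta v+o(v)}.
\end{equation}

Take $L$ and $\delta$ as in (\ref{scales}), with $\eps=0$. Place $k=\lfloor R/(L+v)\rfloor^d$ cubes $Q_1,\dots,Q_k$ of side $L$ in $[0,R]^d$, at mutual distance at least $v$. Each of the following events has probability $o(1)$.
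\begin{enumerate}
\item Some cluster meeting $[0,R]^d$ has diameter at least $v^2$. The probability is at most $CR^de^{-cv^2}$ by Lemma \ref{hull}.
\item Some cluster of size at least $v$ has its left endpoint within distance $v^2$ both of $[0,R]^d$ and of the complement of $\bigcup_iQ_i$. The set of such points has volume $o(R^d)$, so (\ref{mean}) applies.
\item Some $Q_i$ contains two clusters of size at least $v$. The probability is at most $R^de^{-2\zeta v+C\sqrt v}$ by Lemma \ref{pairs}.
\item With $r=v$, we have $|f-f_r|>\delta$ somewhere on $[0,R]^d$. The probability is at most $CR^de^{-v^2}$ by Lemma \ref{gauss}.
\end{enumerate}
Outside these events, every cluster of size at least $v$ that meets $[0,R]^d$ lies inside a cube $Q_i$, and no cube contains two of them. This proves the last assertion of the theorem. The number of these clusters is then $\#\{i:M(f;Q_i)\ge v\}$, which lies between the two numbers
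\[
\#\{i:M(f_r\pm\delta;Q_i)\ge v\}.
\]
Both are binomial variables, because $f_r$ is independent on different cubes. By Lemmas \ref{stab} and \ref{count} and by (\ref{mean}), both have mean
\[
(1+o(1))\,kL^d\rho(v)\longrightarrow e^{-\zeta x}.
\]
As $k\to\infty$, both converge in law to a Poisson variable with this mean, and hence so does the number of clusters. In particular, $\PP(\cM_R<v_R+x)\to\exp(-e^{-\zeta x})$. The limit is continuous in $x$, so the same holds with a non-strict inequality. \qed

\end{document}
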